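\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}

\newcommand{\qed}{\hspace*{\fill}\mbox{$\Box$}\medskip}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\brac{\frac{#1}{#2}}}
\def\cH{{\cal H}}
\def\cC{{\cal C}}
\def\cG{{\cal G}}
\def\E{{\sf E}}
\def\Pr{{\sf P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Coloring $H$-free hypergraphs: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.4in}

\begin{abstract}
Let $\cH$ be a finite family of $r$-uniform hypergraphs. How few edges can an $\cH$-free hypergraph have if it is not $k$-colorable? Bohman, Frieze and Mubayi proved a general upper bound using deletion and large deviation inequalities.

\noindent
$\bullet$ We give a short, self-contained proof of their theorem. It consists of one injection and a first moment calculation, and needs no alteration, concentration inequality or Local Lemma.

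\noindent
$\bullet$ The proof lowers their constant by a factor of more than five, for every $\cH$ to which their theorem applies.
\end{abstract}

\section{Introduction}

By an $r$-graph we mean a hypergraph with $r$ vertices in every edge. It is $k$-colorable if its vertices can be colored with $k$ colors so that every edge receives at least two of them. This note concerns the following question:
\smallskip

How many edges are needed to prevent $k$-colorability when certain subhypergraphs are forbidden?
\smallskip

If nothing is forbidden, the answer is $\Theta(k^r)$ for fixed $r$; see Alon~\cite{A}. Bohman, Frieze and Mubayi~\cite{BFM} treated the general case, and we keep their notation. Logarithms are natural, and subhypergraphs need not be induced.

\begin{definition}
For a family $\cH$ of $r$-graphs, $m_k(\cH)$ is the least number of edges in an $r$-graph that contains no member of $\cH$ and is not $k$-colorable.
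\end{definition}

\begin{definition}
An $r$-graph $H$ with two or more edges is called nontrivial. For such $H$, let $\rho(H)$ be the largest value of $(e(H')-1)/(v(H')-r)$ over nontrivial $H'\subseteq H$. Call $H$ balanced if $H'=H$ attains this value.
\end{definition}

Our result is the following.

\begin{theorem}\label{main}
Fix $r\ge 2$ and a family $\cH=\{H_1,\ldots,H_h\}$ of nontrivial balanced $r$-graphs. Write $v_i=v(H_i)$, $e_i=e(H_i)$, $\rho_i=\rho(H_i)$ and $\rho=\min_i\rho_i$, and order the family so that $\rho_i=\rho$ exactly when $i\le s$. Suppose that
$$\beta:=r-1-1/\rho>0.$$
Let $\alpha_i$ be the minimum, over edges $g$ of $H_i$, of the number of automorphisms of $H_i$ taking $g$ to itself, and define $c_1>0$ by
$$\sum_{i=1}^s\frac{e_ic_1^{e_i-1}}{\alpha_i}=\frac1{50\,r!}.$$
Then, for all sufficiently large $k$,
$$m_k(\cH)<c^*_\cH\,(k^{r-1}\log k)^{1+1/\beta},\qquad\mbox{where}\quad c^*_\cH=4\bfrac{2\,r!}{c_1}^{1/\beta}.$$
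\end{theorem}

\begin{remark}
The main theorem of \cite{BFM} has the same hypotheses and the same exponent $1+1/\beta=(r-1/\rho)/(r-1-1/\rho)$. Its constant is
$$c_\cH=2\bfrac{r!}{c_1}^{1/\beta}\brac{c_2^{r-1}\,\frac{r-1}{\beta}}^{1+1/\beta},
\qquad c_2^{r-1}=\max_{i\le s}\frac{\alpha_i}{5e_ic_1^{e_i-1}r!},$$
where any number greater than $1$ may be used for the leading $2$. The equation for $c_1$ gives $c_2^{r-1}\ge 10$, and $\beta<r-1$. Hence
$$c_\cH>20\bfrac{10\,r!}{c_1}^{1/\beta}=5^{1+1/\beta}c^*_\cH.$$
So Theorem~\ref{main} implies that theorem, even with $1$ in place of the leading $2$.
\end{remark}

There are two established routes to bounds of this kind, both taken from Ramsey theory. The first is deletion, used by Erd\H{o}s~\cite{E61} for triangles and by Krivelevich~\cite{K} for general graphs; Guo and Warnke~\cite{GW} give a recent variant. The proof in \cite{BFM} follows Krivelevich. It removes a maximal edge-disjoint collection of forbidden copies from a random $r$-graph, and then uses the Chernoff and Erd\H{o}s--Tetali~\cite{ET} inequalities to show that every large vertex set keeps an edge.

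The second route is Spencer's application of the Local Lemma~\cite{S}. The earlier work closest to our proof is the version of it due to Haeupler, Saha and Srinivasan~\cite{HSS}, whose applications include Ramsey graphs. They avoid a small core of bad events and take a union bound over the rest, using an estimate for conditional probabilities that comes from the inductive proof of the Local Lemma.

We follow that outline, and choose at random among the $r$-graphs that are already $\cH$-free. The simplification is that the required estimate, Lemma~\ref{key} below, follows in a few lines from the fact that removing edges preserves $\cH$-freeness. There is no dependency graph, and no system of Local Lemma inequalities to solve. The measure we use is the familiar hard-core model; see~\cite{JPP} for the triangle-free case. Comparing two counts that differ in one element is in the spirit of Bernshteyn~\cite{B}, Rosenfeld~\cite{R} and Wanless and Wood~\cite{WW}, although here each comparison is proved outright, without an induction hypothesis. The union bound over all colorings goes back to Erd\H{o}s's work on Property~B~\cite{E64}.

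\subsection{$(r,l)$-systems}

An $r$-graph in which no $l$ vertices lie in two edges is called an $(r,l)$-system. Write $m_k(r,l)$ for the least size of such a system that is not $k$-colorable. Kostochka, Mubayi, R\"odl and Tetali~\cite{KMRT} showed that its order of magnitude is $(k^{r-1}\log k)^{l/(l-1)}$. Theorem~\ref{main} divides the constant of \cite{BFM} by $(5(r-1)/(l-1))^{l/(l-1)}$. Below, $(r)_l=r!/(r-l)!$.

\begin{corollary}\label{rl}
For fixed $2\le l<r$ and large $k$,
$$m_k(r,l)<4\bfrac{200(r)_l^2}{l!}^{1/(l-1)}(k^{r-1}\log k)^{l/(l-1)}.$$
\end{corollary}

\subsection{Independent neighborhoods}

Take disjoint sets $X$ and $Y$ with $|X|=r-1$ and $|Y|=r$. Let $F_r$ be the $r$-graph whose edges are $Y$ and the sets $X\cup\{y\}$ for $y\in Y$. The $F_r$-free $r$-graphs are said to have independent neighborhoods. We recover the upper bound of \cite{BFM} for them in the following form.

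\begin{corollary}\label{nbd}
For fixed $r\ge 3$ and large $k$,
$$m_k(F_r)<4\bfrac{50r(r+1)(2\,r!)^r}{(r-1)!}^{1/(r-1)^2}k^{r+1/(r-1)}(\log k)^{1+r/(r-1)^2}.$$
\end{corollary}

Section~\ref{general} contains the whole proof of Theorem~\ref{main}. The corollaries are derived in Section~\ref{apps}, and we close with some remarks.

\section{Weighted counting: Proof of Theorem \ref{main}}\label{general}

Identify each $r$-graph on $[n]$ with its set of edges, and let $\cC$ be the set of all copies of members of $\cH$ in the complete $r$-graph on $[n]$. Given $p>0$, assign to each $r$-graph $J$ the {\em weight} $p^{|J|}$. Let $G$ be a random $\cH$-free $r$-graph on $[n]$, chosen with probability proportional to its weight.

\begin{lemma}\label{key}
Suppose that every $r$-set $f\subseteq[n]$ satisfies
\begin{equation}\label{sparse}
\sum_{C\in\cC:\ f\in C}p^{|C|-1}\le\frac14.
\end{equation}
Then $\E|G|\le p\binom nr$, and for every family $A$ of $r$-subsets of $[n]$,
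$$\Pr(G\cap A=\emptyset)\le(1+3p/4)^{-|A|}.$$
\end{lemma}

\noindent
{\bf Proof.} Let $\cG(A)$ be the set of $\cH$-free $r$-graphs on $[n]$ with no edge in $A$, and let $Z(A)$ be its total weight. Thus $\Pr(G\cap A=\emptyset)=Z(A)/Z(\emptyset)$.

For any family $F$ of $r$-sets, the map $J\mapsto J\setminus F$ sends the members of $\cG(A)$ that contain $F$ injectively into $\cG(A)$, and divides their weights by $p^{|F|}$. Therefore
\begin{equation}\label{inj}
\sum_{J\in\cG(A):\ F\subseteq J}p^{|J|}\le p^{|F|}Z(A).
\end{equation}
Taking $A=\emptyset$ and $F=\{f\}$ gives $\Pr(f\in G)\le p$, which proves the first claim.

Now let $f\in A$. Call $J\in\cG(A)$ {\em blocked} if $J\cup\{f\}$ is not $\cH$-free. A blocked $J$ contains $C\setminus\{f\}$ for some $C\in\cC$ with $f\in C$. By \eqref{inj} and \eqref{sparse}, the blocked $J$ have total weight at most $Z(A)/4$. The set $\cG(A\setminus\{f\})$ consists of $\cG(A)$ together with the $r$-graphs $J\cup\{f\}$ for unblocked $J\in\cG(A)$. Hence
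$$Z(A\setminus\{f\})\ge Z(A)+p\cdot\tfrac34Z(A).$$
Removing the elements of $A$ one by one gives $Z(\emptyset)\ge(1+3p/4)^{|A|}Z(A)$.
\qed

\noindent
{\bf Proof of Theorem \ref{main}.} All asymptotics are as $k\to\infty$. Set
$$L=k^{r-1}\log k,\qquad n=\left\lfloor\bfrac{2\,r!\,L}{c_1}^{1/\beta}\right\rfloor,\qquad p=c_1n^{-1/\rho}.$$
Since $0<\beta<r-1$, we have $n/k\to\infty$ and $p\to0$. Also $pn^{r-1}=c_1n^\beta$, so
\begin{equation}\label{size}
(2-o(1))nL\le\frac{pn^r}{r!}\le 2nL.
\end{equation}

We first check \eqref{sparse}. A copy of $H_i$ through $f$ is given by an edge $g$ of $H_i$ and an injection $V(H_i)\to[n]$ taking $g$ onto $f$. There are at most $e_i\,r!\,n^{v_i-r}$ such choices. Each copy arises at least $\alpha_i$ times, since we may compose the injection with any automorphism taking $g$ to itself. As $e_i-1=\rho_i(v_i-r)$, the sum in \eqref{sparse} is at most
$$\sum_{i=1}^h\frac{e_i\,r!}{\alpha_i}\,n^{v_i-r}p^{e_i-1}
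=r!\sum_{i=1}^h\frac{e_ic_1^{e_i-1}}{\alpha_i}\,n^{(v_i-r)(1-\rho_i/\rho)}=\frac1{50}+o(1).$$
So Lemma~\ref{key} applies when $k$ is large.

By convexity, every $k$-coloring of $[n]$ has at least $M=k\binom{\lfloor n/k\rfloor}{r}$ monochromatic $r$-sets, and \eqref{size} gives
$$pM=(1+o(1))\frac{pn^r}{r!\,k^{r-1}}=(2+o(1))\,n\log k.$$
A coloring is proper for $G$ only if $G$ misses all its monochromatic $r$-sets. Applying Lemma~\ref{key} to each of the $k^n$ colorings, we obtain
$$\Pr(G\mbox{ is $k$-colorable})\le k^n(1+3p/4)^{-M}=k^n\,k^{-(3/2+o(1))n}=o(1).$$
Moreover $\E|G|\le 2nL$ by Lemma~\ref{key} and \eqref{size}, so $\Pr(|G|\ge 4nL)\le 1/2$ by Markov's inequality. Thus some $\cH$-free $r$-graph is not $k$-colorable and has fewer than $4nL\le c^*_\cH L^{1+1/\beta}$ edges.
\qed

\section{Two families: Proofs of Corollaries \ref{rl} and \ref{nbd}}\label{apps}

In each case it remains only to compute the parameters in Theorem~\ref{main}. The choices of $\cH$ are those of \cite{BFM}.
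\medskip

\noindent
{\bf Proof of Corollary \ref{rl}.} For $1\le i\le r-l$, let $H_i$ be a pair of edges with exactly $l+i-1$ common vertices. Forbidding these defines the $(r,l)$-systems. Each $H_i$ is balanced, with $\rho_i=1/(r-l-i+1)$. Hence
$$s=1,\qquad\beta=l-1,\qquad\alpha_1=l!\,(r-l)!^2,\qquad c_1=\frac{\alpha_1}{100\,r!}.$$
So $2\,r!/c_1=200(r)_l^2/l!$, as required.
\qed

\noindent
{\bf Proof of Corollary \ref{nbd}.} Take $\cH=\{F_r\}$. A nontrivial subhypergraph of $F_r$ containing the edge $Y$ has all $2r-1$ vertices, while any $j\ge2$ of the other edges span $r-1+j$ vertices. So $F_r$ is balanced, with $\rho=r/(r-1)$. Its automorphisms permute $X$ and $Y$ separately and arbitrarily. Hence
$$\beta=\frac{(r-1)^2}{r},\qquad\alpha_1=(r-1)!^2,\qquad c_1^r=\frac{(r-1)!}{50r(r+1)},$$
and Theorem~\ref{main} gives the stated bound.
\qed

\section{Concluding remarks}

\noindent
$\bullet$ The proof in \cite{BFM} passes through a bound on the independence number. We did not need one, but Lemma~\ref{key} supplies it. For large $n$, let $p=c_1n^{-1/\rho}$ and $t=\lceil(2\,r!\,p^{-1}\log n)^{1/(r-1)}\rceil$. Then $p\binom tr=(2+o(1))\,t\log n$, so the probability that $G$ has an independent $t$-set is at most
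$$n^t(1+3p/4)^{-\binom tr}=n^{-(1/2+o(1))t}=o(1).$$
For $r=2$ and $\cH=\{H\}$, this is Krivelevich's bound $R(H,K_t)=\Omega((t/\log t)^{\rho})$ from \cite{K}.
\bigskip

\noindent
$\bullet$ The order of magnitude in Theorem~\ref{main} is correct for $(r,l)$-systems~\cite{KMRT}, but not for every family. Bohman, Frieze and Mubayi asked which $3$-graphs $H$ have $m_k(H)=k^{3+o(1)}$. Gishboliner, Hajebi and Li~\cite{GHL} recently showed that these are exactly the $3$-graphs that are not iteratively tripartite.

\end{document}
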